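# A short coordinate-free proof of the del Barco–Moroianu criterion for Killing tensors on nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco and Moroianu determined when a left-invariant Killing 2-tensor on a 2-step nilpotent Lie group is decomposable. We derive both directions of their criterion from one application of the Leibniz rule in the symmetric square of the isometry algebra. The proof uses no coordinates, no diagonalization of the Killing tensor, no de Rham decomposition and no reduction to irreducible factors. We also recover the fact that indecomposable examples exist exactly in dimensions at least 8.

## 1. Statement and previous work

Let $N$ be a simply connected 2-step nilpotent Lie group with identity $e$ and a left-invariant Riemannian metric $\langle\,,\rangle$. Let $\mathfrak n$ be its Lie algebra, $\mathfrak z$ the centre, $\mathfrak v=\mathfrak z^\perp$, and $\pi$ the orthogonal projection onto $\mathfrak v$. For $z\in\mathfrak z$ define $j(z)\in\mathfrak{so}(\mathfrak v)$ by
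$$\langle j(z)x,x'\rangle=\langle z,[x,x']\rangle .$$
We call $\mathfrak n$ *irreducible* if it is not an orthogonal direct sum of two nonzero ideals.

We identify left-invariant symmetric 2-tensors with symmetric endomorphisms $S$ of $\mathfrak n$, and write $S_0=\pi S|_{\mathfrak v}$. The tensor $S$ is *Killing* if $\langle(\nabla_yS)y,y\rangle=0$ for all $y$. It is *decomposable* if it is a parallel tensor plus a linear combination of symmetric products of Killing vector fields. Neither the parallel tensor nor the Killing fields are assumed to be left-invariant.

**Theorem.** *Let $S$ be a left-invariant symmetric Killing 2-tensor on $N$.*

**(a)** *$S$ is a linear combination of products of Killing fields if and only if, for every $z\in\mathfrak z$, the map $j(z)S_0$ extends to a skew-symmetric derivation of $\mathfrak n$.*

**(b)** *$S$ is decomposable if and only if $S-A$ satisfies the condition in (a) for some symmetric endomorphism $A$ of $\mathfrak n$ whose eigenspaces are ideals.*

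**(c)** *If $\mathfrak n$ is irreducible, then $S$ is decomposable if and only if there is $a\in\mathbb R$ such that, for every $z\in\mathfrak z$, the map $j(z)(S_0-a)$ extends to a skew-symmetric derivation of $\mathfrak n$.*

**Corollary.** *If $\dim N\le7$, every left-invariant symmetric Killing 2-tensor on $N$ is decomposable. In every dimension at least $8$ there is an $N$, with $\mathfrak n$ irreducible, that carries an indecomposable one.*

### Previous work

The main theorem of del Barco and Moroianu [1, Theorem 5.10] is (c) for $S\in\mathrm{Sym}^2\mathfrak v$. Their map $T_z^{\boldsymbol\lambda-a}$ is $j(z)(S_0-a)$. They handle general $S$ and reducible $\mathfrak n$ by separate reductions [1, Propositions 5.5 and 5.6], and the dimension threshold is also theirs. Earlier, Kocsard, Ovando and Reggiani [2] wrote down the algebraic Killing equation and related quadratic integrals to skew-symmetric derivations on Heisenberg groups.

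The proof in [1] has two parts.

1. The Killing fields are obtained from Wolf's theorem [3], and their products are expanded in exponential coordinates. Coefficients are then compared in an eigenbasis of $S$. Sufficiency requires three separate cancellations: the linear terms along $\mathfrak v$, the linear terms along $\mathfrak z$, and the quadratic terms.
2. An appendix determines the parallel tensors. It uses the Ricci tensor, the de Rham decomposition and holonomy to prove that they are left-invariant, and then analyses left-invariant parallel distributions.

I know of no other proof of the criterion. The later paper [4], on almost abelian groups, also works in exponential coordinates.

### What is new

The contribution is the proof, which replaces both parts.

1. We look for a lift of $S$ to the symmetric square of the isometry algebra that is annihilated by $\operatorname{ad}\mathfrak n$. Such a lift automatically defines a left-invariant tensor, and invariance need only be checked on generators of $\mathfrak n$. One formula, (6) below, gives necessity and sufficiency. The resulting decomposition is the one found in [1], but the cancellations along $\mathfrak z$ and in degree two no longer need to be checked.
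2. The Lie bracket is a tensor built from the metric alone, and this determines the parallel tensors and the Killing fields together. Using the Ricci tensor to find the isometries is an idea of Kaplan [5]; see also [6, 7]. We apply it to parallel tensors as well.

The proof uses only basic Riemannian geometry and Lie theory. No result from the references is assumed.

## 2. The geometry of $N$

Throughout, $y=x+z$ with $x\in\mathfrak v$ and $z\in\mathfrak z$. Define $J_y\in\mathfrak{so}(\mathfrak n)$ by $\langle J_yu,u'\rangle=\langle y,[u,u']\rangle$. Thus $J_y=J_z$ is $j(z)$ extended by zero on $\mathfrak z$. For left-invariant fields, Koszul's formula reads
$$2\nabla_uy=[u,y]-J_uy-J_yu. \tag{1}$$

In particular $\nabla_yy=-J_zx$, so $S$ is Killing if and only if $\langle SJ_zx,x+z\rangle=0$ for all $x,z$. Separating the terms of degree two and one in $x$, this becomes
$$S_0\,j(z)=j(z)S_0,\qquad \langle SJ_zw,z\rangle=0\qquad(z\in\mathfrak z,\ w\in\mathfrak n). \tag{2}$$

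We also need the standard formula for the Ricci tensor [6, Proposition 2.5], written with Hilbert–Schmidt norms:
$$\operatorname{Ric}(y,y)=-\tfrac12\|\operatorname{ad}_x\|^2+\tfrac14\|J_z\|^2. \tag{3}$$
To check it, put $L_yu=\nabla_uy$. By (1), $L_y=-\frac12(\operatorname{ad}_x+\operatorname{ad}_x^*+J_z)$, which is traceless. The definition of curvature gives $R(\cdot,y)y=L_{\nabla_yy}-[\nabla_y,L_y]-L_y^2$. Hence $\operatorname{Ric}(y,y)=-\operatorname{tr}L_y^2$, which is (3).

Let $K$ be the group of automorphisms of $N$ whose differential at $e$ is orthogonal. Its Lie algebra $\mathfrak k$ consists of the skew-symmetric derivations of $\mathfrak n$. These preserve $\mathfrak z$, and hence $\mathfrak v$. The group $N\rtimes K$ acts on $N$ by isometries, with $N$ acting by left translations. Its Lie algebra is
$$\mathfrak g=\mathfrak n\rtimes\mathfrak k,\qquad [D,u]=Du\quad(D\in\mathfrak k,\ u\in\mathfrak n).$$
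Each $X\in\mathfrak g$ generates a Killing field $\xi_X$, and $\xi_{u+D}(e)=u$.

**Lemma.**

**(i)** *Every Killing field on $N$ is $\xi_X$ for some $X\in\mathfrak g$.*

**(ii)** *The parallel symmetric 2-tensors on $N$ are exactly the left-invariant ones whose eigenspaces in $\mathfrak n$ are ideals.*

*Proof.* By (3), the Ricci operator preserves $\mathfrak v$ and $\mathfrak z$. It is negative definite on $\mathfrak v$ and nonnegative on $\mathfrak z$. So $\pi$, extended by left translation, is the spectral projection onto the negative part of $\operatorname{Ric}$. Consequently
$$B(U,V)=2(1-\pi)\nabla_{\pi U}(\pi V)$$
is defined by the metric alone. It is a tensor because $(1-\pi)\pi=0$. By (1), **$B_e$ is the Lie bracket of $\mathfrak n$.**

(i) Let $\xi$ be a Killing field. After subtracting some $\xi_u$, we may assume $\xi(e)=0$. Its flow is complete, since $N$ is complete, and acts on $T_eN$ by $\exp(tD)$ with $D$ skew-symmetric. Isometries preserve $B$, so $D\in\mathfrak k$. An isometry is determined by its value and differential at one point, so $\xi=\xi_D$.

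(ii) If the eigenspaces of a symmetric endomorphism of $\mathfrak n$ are ideals, then $N$ is the Riemannian product of the corresponding subgroups. The associated left-invariant tensor is a linear combination of the metrics of the factors, so it is parallel.

Conversely, let $A$ be parallel and symmetric. Then all curvature operators $R(U,V)$ preserve its eigenspaces. At any point, take an orthonormal eigenbasis $(E_i)$ of $A$ and eigenvectors $U,V$ with different eigenvalues. Each term
$$\langle R(U,E_i)E_i,V\rangle=\langle R(V,E_i)E_i,U\rangle$$
vanishes, because $E_i$ cannot share an eigenvalue with both $U$ and $V$. Thus $A$ commutes with $\operatorname{Ric}$, and hence with $\pi$.

Since $\nabla A=0$, we get $B(U,AV)=AB(U,V)$ for all vector fields $U,V$. At $e$ this says that $A_e$ commutes with every $\operatorname{ad}_u$, so its eigenspaces are ideals. The left-invariant extension of $A_e$ is then parallel and agrees with $A$ at $e$, so it equals $A$. ∎

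## 3. Proof of the Theorem

We regard $u\in\mathfrak n$ as the linear function $y\mapsto\langle u,y\rangle$, and symmetric products as products of functions. The value of $S$ at $e$ is then the element $Q\in\mathrm{Sym}^2\mathfrak n$ given by $Q(y)=\langle Sy,y\rangle$.

Let $\Phi$ be the linear map from $\mathrm{Sym}^2\mathfrak g$ to symmetric tensor fields defined by $\Phi(XY)=\xi_X\xi_Y$. By Lemma (i), its image is the span of all products of two Killing fields. Let
$$\operatorname{pr}:\ \mathrm{Sym}^2\mathfrak g=\mathrm{Sym}^2\mathfrak n\oplus(\mathfrak n\cdot\mathfrak k)\oplus\mathrm{Sym}^2\mathfrak k\ \longrightarrow\ \mathrm{Sym}^2\mathfrak n$$
be the projection. Since $\xi_{u+D}(e)=u$ and $h_*\xi_X=\xi_{\operatorname{Ad}_hX}$, we have
$$\Phi(P)_e=\operatorname{pr}P,\qquad h_*\Phi(P)=\Phi(\operatorname{Ad}_hP)\qquad(h\in N). \tag{4}$$

### The formula

Fix an orthonormal basis $(e_i)$ of $\mathfrak n$, with each $e_i$ in $\mathfrak v$ or in $\mathfrak z$. The elements $P$ with $\operatorname{pr}P=Q$ are those of the form
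$$P=Q+2\sum_i e_i\cdot D_{e_i}+C, \tag{5}$$
where $y\mapsto D_y$ is a linear map $\mathfrak n\to\mathfrak k$ and $C\in\mathrm{Sym}^2\mathfrak k$.

Let $w\in\mathfrak n$. The operator $\operatorname{ad}_w$ sends the linear function $\langle u,y\rangle$ to $\langle[w,u],y\rangle=\langle u,J_zw\rangle$. By the Leibniz rule and the second equation in (2),
$$(\operatorname{ad}_wQ)(y)=2\langle SJ_zw,y\rangle=2\langle S_0J_zw,y\rangle .$$
Since $[w,D]=-Dw$ for $D\in\mathfrak k$, we obtain
$$\operatorname{ad}_wP=\underbrace{2\langle S_0J_zw-D_yw,\ y\rangle}_{\in\ \mathrm{Sym}^2\mathfrak n}\ +\ \underbrace{2\sum_i[w,e_i]\cdot D_{e_i}+\operatorname{ad}_wC}_{\in\ \mathfrak n\cdot\mathfrak k}, \tag{6}$$
where the first term is read as a quadratic form in $y=x+z$.

### Necessity in (a)

Suppose $S=\Phi(P)$. Since $S$ is left-invariant, (4) gives $\operatorname{pr}\operatorname{Ad}_hP=Q$ for all $h\in N$. Taking $h=e$ shows that $P$ has the form (5). Differentiating along $h=\exp(tw)$ shows that the first term of (6) vanishes.

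For $w\in\mathfrak v$ we have $D_yw\in\mathfrak v$, so this reads
$$\langle S_0J_zw-D_zw,\ x\rangle=\langle D_xw,x\rangle\qquad(x\in\mathfrak v,\ z\in\mathfrak z).$$
Setting $z=0$ shows that the right side is zero. Hence the skew-symmetric derivation $D_z$ restricts on $\mathfrak v$ to $S_0j(z)=j(z)S_0$.

### Sufficiency in (a)

For each $e_i\in\mathfrak z$ choose an extension $D_{e_i}\in\mathfrak k$ of $j(e_i)S_0$. For $e_i\in\mathfrak v$ put $D_{e_i}=0$.

Let $\mathfrak a=(\mathfrak v\oplus[\mathfrak n,\mathfrak n])^\perp$. This is an abelian direct factor of $\mathfrak n$, and it is zero if $\mathfrak n$ is irreducible. Every element of $\mathfrak k$ preserves $\mathfrak a^\perp$ and $\mathfrak a$, so we may redefine each $D_{e_i}$ to be zero on $\mathfrak a$.

Define $P$ by (5) with $C=0$. The second term of (6) vanishes, because $D_{e_i}=0$ unless $e_i$ is central. The first term vanishes for $w\in\mathfrak v\oplus\mathfrak a$, because then $D_yw=D_zw=S_0J_zw$.

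The elements $w$ with $\operatorname{ad}_wP=0$ form a subalgebra, and $\mathfrak v\oplus\mathfrak a$ generates $\mathfrak n$. So all of $\mathfrak n$ annihilates $P$, and $\operatorname{Ad}_hP=P$ for every $h\in N$. By (4), $\Phi(P)$ is left-invariant with value $Q$ at $e$. Therefore $\Phi(P)=S$.

### Parts (b) and (c)

By Lemma (ii), the parallel symmetric tensors are exactly the tensors $A$ described in (b). For each of them $S-A$ is left-invariant and Killing, so (b) follows from (a). If $\mathfrak n$ is irreducible, such an $A$ has only one eigenspace. Then $A=a\,\mathrm{Id}$, which gives (c). ∎

## 4. Proof of the Corollary

This section follows the ideas of [1].

**Dimension at most 7.** By (2), every $j(z)$ preserves the eigenspaces of $S_0$. We claim that, for some $a\in\mathbb R$,
$$[j(z'),j(z)]\,(S_0-a)=0\qquad(z,z'\in\mathfrak z).$$
This is clear if $\dim\mathfrak z=1$. Otherwise $\dim\mathfrak v\le5$, so at most one eigenspace of $S_0$ has dimension greater than $2$. Let $a$ be the eigenvalue of a largest eigenspace. On the other eigenspaces the maps $j(z)$ commute, since $\mathfrak{so}(1)$ and $\mathfrak{so}(2)$ are abelian. This proves the claim.

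Thus the skew-symmetric map $T=j(z)(S_0-a)$ commutes with every $j(z')$. For $x,x'\in\mathfrak v$,
$$\langle[Tx,x']+[x,Tx'],z'\rangle=\langle[j(z'),T]x,x'\rangle=0 .$$
So the extension of $T$ by zero on $\mathfrak z$ is a derivation. Part (b), with $A=a\,\mathrm{Id}$, shows that $S$ is decomposable.

**Dimension $m+5$, with $m\ge3$.** Take an orthonormal basis
$$p_1,p_2,p_3,\quad q_1,\dots,q_m,\quad z_1,z_2 .$$
Let $[p_i,p_{i+1}]$ and $[q_i,q_{i+1}]$ equal $z_1$ for odd $i$ and $z_2$ for even $i$. All brackets of basis vectors not determined by these and antisymmetry are zero. For $m=3$ this is the algebra of [1, Example 5.15].

The nonzero brackets of any one basis vector with the others are linearly independent. It follows that $\mathfrak z=\operatorname{span}(z_1,z_2)$.

If $\mathfrak n$ were an orthogonal sum of two nonzero ideals, then $\mathfrak z$ would have a basis with one vector in each ideal. The two corresponding maps $j$ would act on orthogonal subspaces, so all $j(z)$ would commute. But $j(z_2)j(z_1)p_1=p_3$, while $j(z_1)j(z_2)p_1=0$. Hence $\mathfrak n$ is irreducible.

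Let $S$ be the orthogonal projection onto $\operatorname{span}(p_1,p_2,p_3)$. It satisfies (2), so it is Killing. If it were decomposable, part (c) would give $a\in\mathbb R$ and a derivation $D$ extending $j(z_1)(S_0-a)$. With the convention $q_4=0$ when $m=3$, we would have
$$Dp_1=(1-a)p_2,\qquad Dp_3=0,\qquad Dq_1=-aq_2,\qquad Dq_3=-aq_4 .$$
Applying $D$ to $[p_1,p_3]=0$ and $[q_1,q_3]=0$ gives $(1-a)z_2=0$ and $az_2=0$, a contradiction. ∎
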